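\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\sw}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\av}[1]{\Big\langle #1\Big\rangle_{x}}
\newcommand{\Ot}{\widetilde O_1}
\newcommand{\cC}{{\cal C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sla}{\slashed}

\begin{document}

\begin{center}
{\Large\bf Hard-Gluon Exchange in $B\to\pi\pi$\\[2mm] from Light-Cone Sum Rules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
\noindent
The light-cone sum rule for the nonfactorizable $B\to\pi\pi$ emission amplitude has so far contained only soft-gluon exchange, the hard-gluon part being borrowed from QCD factorization. We calculate the missing $O(\alpha_s)$ vertex and spectator diagrams analytically at finite $m_b$, including the chirally enhanced twist-3 term. The result is free of infrared and end-point divergences and needs no $B$-meson distribution amplitude. At $m_b\to\infty$ it reproduces the vertex and spectator terms of QCD factorization. The divergent integral $X_H$, a free parameter of that approach, is replaced by $\langle\ln(m_b/2\omega)\rangle+1-2\pi i$, where the average runs over the duality interval of the $B$ meson. The imaginary part $-2\pi$ is independent of all sum rule parameters and lies outside the range usually assumed. At the physical $b$-quark mass the vertex term stays close to its asymptotic value, whereas the spectator term is mainly imaginary. It adds about $-0.08\,i$ to the colour-suppressed coefficient $a_2$.
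\end{abstract}

\newpage

\section{Introduction}

The colour-suppressed tree amplitude is among the least known ingredients in the analysis of CP violation in $B\to\pi\pi$ and $B\to K\pi$. It is governed by the colour-octet operator in the effective Hamiltonian
\begin{equation}
H_W=\frac{G_F}{\sqrt2}V_{ub}V_{ud}^*\Big\{\Big(c_1+\frac{c_2}{3}\Big)O_1+2c_2\Ot+\dots\Big\},
\end{equation}
where
\begin{equation}
O_1=(\bar d\,\Gamma_\mu u)(\bar u\,\Gamma^\mu b),\qquad
\Ot=(\bar d\,\Gamma_\mu T^a u)(\bar u\,\Gamma^\mu T^a b),\qquad
\Gamma_\mu=\gamma_\mu(1-\gamma_5).
\end{equation}
In the emission topology and in the one-gluon approximation, a single ratio fixes both tree coefficients:
\begin{equation}
r_E=\frac{\langle\pi^-\pi^+|\Ot|\bar B^0\rangle_E}{\langle\pi^-\pi^+|O_1|\bar B^0\rangle_E},\qquad
a_1=c_1+\frac{c_2}{3}+2c_2r_E,\qquad a_2=c_2+\frac{c_1}{3}+2c_1r_E .
\label{rE}
\end{equation}

A light-cone sum rule (LCSR) for such matrix elements was introduced by Khodjamirian \cite{K01}. He calculated the soft-gluon part of $r_E$, written as $\lambda_E/m_B$, and found it real and of order $1/m_b$. The $O(\alpha_s)$ part was left open. The method has since been extended to penguin contractions \cite{peng}, annihilation \cite{KMMM} and charm decays \cite{charm}. To our knowledge the hard-gluon emission diagrams have never been calculated in it. They were either omitted or replaced by the result of QCD factorization.

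In QCD factorization \cite{BBNS99,BBNS01} the tree coefficients are known at leading power through $O(\alpha_s^2)$ \cite{NNLO,BHL}. However, already at $O(\alpha_s)$ the spectator term has a chirally enhanced power correction proportional to the divergent integral $X_H=\int_0^1dy/(1-y)$. This quantity is still modelled or fitted (see Ref.~\cite{rev} for a recent account). The spectator term also depends on the inverse moment $\lambda_B^{-1}$ of the $B$-meson distribution amplitude (DA).

In this paper we calculate the six one-gluon emission diagrams of the sum rule at finite $m_b$. The main result is the set of spectral densities (\ref{rhoV}), (\ref{rho2}) and (\ref{rho3}), valid for any twist-2 pion DA. Together with the soft term of Ref.~\cite{K01}, they give $r_E$ in terms of the input of the $B\to\pi$ form factor sum rule, with neither $X_H$ nor $\lambda_B$. They also answer the question raised in Ref.~\cite{K01} of whether the form factor factorizes out of the vertex diagrams at $m_b\to\infty$: it does.

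The correlation function is defined in Section 2. In Section 3 we calculate the diagrams and their spectral densities, take the heavy-quark limit and give numerical estimates. Section 4 deals with the consequences for the factorization formula, and Section 5 with earlier treatments of the end-point region. We conclude in Section 6.

\section{The method}

We work in the chiral limit and write $m\equiv m_b$, $\bar y=1-y$, etc. The emitted $\pi^-$ has momentum $p$, the recoiling $\pi^+$ has momentum $q$, and $P^2=2p\cdot q$. The starting point is
\begin{equation}
\Pi^{(O)}(s,P^2)=i\int d^4\zeta\;e^{-ip_B\cdot\zeta}\,
\langle\pi^-(p)\pi^+(q)|T\{O(0)\,j_5(\zeta)\}|0\rangle ,\qquad j_5=m\,\bar b\,i\gamma_5d ,
\label{corr}
\end{equation}
with $s=p_B^2$. As in Ref.~\cite{K01}, an auxiliary momentum $k=p_B-p-q$ leaves the weak vertex, so that $s$ and $P^2$ are independent. The conditions $k^2=(p+k)^2=0$ adopted there are solved by $k=(z-1)p$. Thus
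\begin{equation}
p_B=zp+q,\qquad s=zP^2 ,
\end{equation}
and $k$ vanishes at $s=P^2=m_B^2$.

In Ref.~\cite{K01} the emitted pion is interpolated by a current, which turns the hard-gluon diagrams into two-loop ones. We describe both pions by DAs instead, a modification introduced in Ref.~\cite{KMMM} for the annihilation topology. One loop then suffices. The price is that corrections of order $s_0^\pi/m_B^2$, with $s_0^\pi$ the pion duality threshold, are not accessible. They were also dropped in the soft term of Ref.~\cite{K01}.

We calculate (\ref{corr}) at large spacelike $s<P^2<0$ and continue through the upper half-plane to $P^2=m_B^2+i0$. The dispersion relation in $s$, quark-hadron duality above a threshold $s_0$, and the Borel transformation give
\begin{equation}
\langle\pi^-\pi^+|O|\bar B^0\rangle=\frac1{f_Bm_B^2}\int\limits_{m^2}^{s_0}ds\;e^{(m_B^2-s)/M^2}\,
{\cal D}\,\Pi^{(O)}(s,m_B^2+i0).
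\label{SR}
\end{equation}
Here ${\cal D}F(s)=[F(s+i0)-F(s-i0)]/2\pi i$, which is complex for timelike $P^2$. The collinear expansion, the continuation in $P^2$ and duality are the standard assumptions of the method \cite{K01,KMMM}, and we adopt them. Everything below is calculated from them.

Let the quarks of the emitted pion carry momenta $xp$ and $\bar xp$. Since the weak current and the gluon vertex conserve chirality, only the projector $\sla p\gamma_5\varphi(x)$ contributes through twist 3. The twist-2 DA satisfies $\varphi(x)=\varphi(\bar x)$. We take it to be smooth and to vanish at the end points, and we write
\begin{equation}
\langle f\rangle_x=\int_0^1dx\,\varphi(x)f,\qquad X=xP^2 .
\end{equation}
In the recoiling pion the $u$ quark has momentum $k_1$ and the spectator antiquark $k_2$, with $k_1+k_2=q$. Up to a common factor the projector is \cite{BBNS01}
\begin{equation}
\sla q\gamma_5\,\varphi(y)-\mu_\pi\gamma_5\,\frac{\sla k_2\sla k_1}{k_1\cdot k_2},\qquad
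\mu_\pi=\frac{m_\pi^2}{m_u+m_d}.
\label{proj}
\end{equation}
The momenta $k_{1,2}$ are on shell, and the limit $k_1\to yq$, $k_2\to\bar yq$ is taken after the denominator has cancelled. Eq.~(\ref{proj}) contains both two-particle twist-3 DAs in their asymptotic form, which is exact up to three-particle terms. We therefore neglect $O(\alpha_s)$ corrections to the three-particle and twist-4 terms.

We abbreviate $\sw{\Gamma}=\bar u(k_1)\Gamma v(k_2)$ and $P_{L,R}=(1\mp\gamma_5)/2$. After the Dirac equation has been used, only two consequences of (\ref{proj}) are needed:
\begin{equation}
\sw{\sla a P_L}\to2(a\cdot q)\,\varphi(y),\qquad \sw{P_R}\to-2\mu_\pi .
\label{rules}
\end{equation}

\section{$\bar B^0\to\pi^+\pi^-$ hadronic matrix elements}

\subsection{Factorizable part}

At tree level the $b$ quark has momentum $p_b=zp+k_1$, with $p_b^2=ys$. Let $S_b(p)=(\sla p-m)^{-1}$ and $S(p)=1/\sla p$. The quark line gives
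\begin{equation}
T_0=\sw{\sla pP_LS_b(p_b)\gamma_5}\to P^2\,\frac{w(y)}{r_y},\qquad
w(y)=m\varphi(y)+2\mu_\pi y,\qquad r_y=m^2-ys .
\end{equation}
Then $\Pi^{(O_1)}={\cal N}\int_0^1dy\,T_0/P^2$ with ${\cal N}=\frac i2f_\pi^2mP^2$. Eq.~(\ref{SR}) yields the factorized amplitude $if_\pi m_B^2f^+_{B\pi}(0)$, with
\begin{equation}
f^+_{B\pi}(0)=\frac{f_\pi m}{2f_Bm_B^2}\int\limits_{m^2}^{s_0}\frac{ds}{s}\,e^{(m_B^2-s)/M^2}\rho_0,\qquad
\rho_0=w(u_0),\qquad u_0=\frac{m^2}{s}.
\label{ff}
\end{equation}
This is the known form factor sum rule \cite{ffSR} at the same twist accuracy.

\subsection{Nonfactorizable effects: vertex diagrams}

For $\Ot$, a gluon of momentum $\ell$ must be absorbed by one of the two quarks of the emitted pion. For an odd product $\Gamma$ of Dirac matrices one has
${\rm Tr}[\Gamma\gamma^\mu P_L]\gamma_\mu P_L=2\Gamma_{\rm rev}P_L$, where $\Gamma_{\rm rev}$ is the product in reversed order. The two attachments therefore replace the tree-level vertex $\sla p$ by
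\[
\frac{(x\sla p-\sla\ell)\gamma^\nu\sla p}{(\ell-xp)^2}+\frac{\sla p\gamma^\nu(\sla\ell-\bar x\sla p)}{(\ell-\bar xp)^2}.
\]
Changing $\bar x\to x$ in the second term, we obtain the effective vertex
\begin{equation}
\frac{N^\nu}{D_X},\qquad N^\nu=\sla p\gamma^\nu\sla\ell-\sla\ell\gamma^\nu\sla p,\qquad D_X=(\ell-xp)^2 .
\end{equation}
It vanishes for $\ell\propto p$, which removes the soft singularity and the singularity collinear to $p$.

The other end of the gluon is attached to the $u$ quark, the $b$ quark or the spectator. The colour factor relative to the tree diagram is $C_F/2N_c$ in each case, so that
\begin{equation}
\Pi^{(\Ot)}={\cal N}\,\frac{\alpha_sC_F}{8\pi N_c}\av{\int_0^1dy\,\frac{T_u+T_b+T_d}{P^2}} .
\label{Pi}
\end{equation}
With $[d\ell]=d^4\ell/i\pi^2$, $D_0=\ell^2$, $\ell_u=k_1+\ell$, $\ell_b=p_b-\ell$ and $\ell_s=k_2+\ell$,
\begin{align}
T_u&=\int\frac{[d\ell]}{D_0D_X}\,\sw{\gamma_\nu S(\ell_u)N^\nu P_LS_b(p_b)\gamma_5},\nonumber\\
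T_b&=\int\frac{[d\ell]}{D_0D_X}\,\sw{N^\nu P_LS_b(\ell_b)\gamma_\nu S_b(p_b)\gamma_5},\\
T_d&=\int\frac{[d\ell]}{D_0D_X}\,\sw{N^\nu P_LS_b(\ell_b)\gamma_5S(-\ell_s)\gamma_\nu}.\nonumber
\end{align}

Only $T_u$ and $T_b$ are ultraviolet divergent, and their poles must be treated in $d$ dimensions before the Dirac reduction above. In the NDR scheme \cite{BW} the evanescent operators are fixed by
\[
\gamma_\alpha\gamma_\beta\Gamma_\mu\otimes\gamma^\alpha\gamma^\beta\Gamma^\mu\to(2d+8)\,\Gamma_\mu\otimes\Gamma^\mu,\qquad
\Gamma_\mu\gamma_\beta\gamma_\alpha\otimes\gamma^\alpha\gamma^\beta\Gamma^\mu\to(4d-12)\,\Gamma_\mu\otimes\Gamma^\mu .
\]
In both $T_u$ and $T_b$ the pole $2/(4-d)$ is multiplied by $[(4d-12)-(2d+8)]/4$. Consider a triangle with Feynman parameters $a,b\ge0$, $a+b\le1$, and combined denominator $\Delta_F$. After $\overline{\rm MS}$ subtraction it equals
\begin{equation}
T_0\Big[6\int da\,db\,\ln\frac{\Delta_F}{\mu^2}-1\Big]-\int da\,db\,\frac{n_0}{\Delta_F},
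\label{tri}
\end{equation}
where $n_0$ is the part of the numerator independent of the shifted loop momentum.

For $T_u$ we use $\gamma_\nu\sla\ell_uN^\nu=4(p\cdot\ell_u)\sla\ell-4(\ell\cdot\ell_u)\sla p$. The shift is $\ell\to\ell+axp-bk_1$, and one finds $\Delta_F=-abXy$ and $n_0=-2\Delta_FT_0$. Hence
\begin{equation}
T_u=T_0\Big[3\ln\frac{-Xy}{\mu^2}-9\Big].
\end{equation}

For $T_b$ we use
\[
N^\nu P_L(\sla\ell_b+m)\gamma_\nu=[4(\ell\cdot\ell_b)\sla p-4(p\cdot\ell_b)\sla\ell]P_L+2m[\sla\ell,\sla p]P_R .
\]
The shift is $\ell\to\ell+axp+bp_b$, and $\Delta_F=b\Delta_b$ with $\Delta_b=m^2-(1-b)ys+aXy$. Since $\bar u(k_1)\sla p_b=z\,\bar u(k_1)\sla p$,
\begin{align}
n_0&=2byP^2\,\sw{\big[\big((1-b)z-ax\big)\sla pP_L-mP_R\big]S_b(p_b)\gamma_5}\nonumber\\
&=2b\,\big[(r_y-\Delta_b)\,T_0+yP^2\sw{P_R}\big].
\end{align}
By (\ref{rules}), the twist-3 terms cancel in $r_yT_0+yP^2\sw{P_R}\to mP^2\varphi(y)$.

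The remaining integrals are elementary. Define
\begin{equation}
R=m^2-us,\qquad Z=R+uX,\qquad r_X=r_y+yX,
\end{equation}
\begin{equation}
K=\int_0^ydu\,\ln\frac ZR=\frac{r_y}{s}\ln\frac{r_y}{m^2}-\frac{r_X}{s-X}\ln\frac{r_X}{m^2}.
\end{equation}
The substitution $u=(1-b)y$ gives $\int da\,db/\Delta_b=K/Xy^2$, and we arrive at
\begin{equation}
\frac{T_u+T_b}{P^2}=\frac{w(y)}{r_y}\bigg\{3\ln\frac{-Xym^2}{\mu^4}-18
+\frac{3}{Xy^2}\Big[\frac{r_y^2}{s}\ln\frac{r_y}{m^2}-\frac{r_X^2}{s-X}\ln\frac{r_X}{m^2}\Big]\bigg\}
-\frac{2m\varphi(y)K}{Xy^2}.
\label{TV}
\end{equation}
The $\mu$ dependence is $-12\ln\mu$ times the tree-level result. In $a_1$ it contributes $-4\alpha_sc_2/3\pi$ per unit of $\ln\mu$, and so cancels the running of $c_1+c_2/3$.

\subsection{Nonfactorizable effects: spectator diagrams}

The box $T_d$ has the denominators $D_0$, $D_X$, $D_s=\ell_s^2$ and $D_b=\ell_b^2-m^2$. It is convenient to keep one component of the loop momentum fixed,
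\begin{equation}
\beta=2p\cdot\ell/P^2,\qquad u=y-\beta ,
\end{equation}
so that $2p\cdot\ell_b=uP^2$ and $2p\cdot\ell_s=\bar uP^2$. The box splits into triangles because
\begin{equation}
\frac1{D_0D_X}=\frac1{X\beta}\Big(\frac1{D_X}-\frac1{D_0}\Big).
\label{pf}
\end{equation}

\paragraph{Numerators.} The mass term of the $b$ propagator gives the twist-2 numerator
\begin{equation}
4m\sw{[(\ell\cdot\ell_s)\sla p-(p\cdot\ell_s)\sla\ell]P_L}\to
2mP^2\varphi(y)\Big[\Big(1+\frac{\bar u}{\bar y}\Big)D_0-\frac{\beta}{\bar y}D_s\Big].
\label{n2}
\end{equation}
The term $\sla\ell_b$ gives the twist-3 numerator $2\sw{(\sla p\sla\ell_s\sla\ell_b\sla\ell-\sla\ell\sla\ell_s\sla\ell_b\sla p)P_R}$. By the Dirac equation, $\sla\ell$ equals $\sla\ell_s$ at the right end and $z\sla p-\sla\ell_b$ at the left end. Define $\kappa$, linear in $\ell$, by $\sw{\sla\ell\sla pP_R}=\kappa P^2\sw{P_R}$. In units of $P^2\sw{P_R}$,
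\[
\sla p\sla\ell_s\to\beta-\kappa,\quad \sla\ell_s\sla p\to\bar y+\kappa,\quad
\sla\ell_b\sla p\to-\kappa,\quad \sla p\sla\ell_b\to u+\kappa,\quad
z\sla p\sla\ell_s\sla\ell_b\sla p\to-s(\kappa+u\bar y).
\]
Using also $2\ell_b\cdot\ell_s=s-\ell_b^2-\ell_s^2$, the twist-3 numerator becomes
\begin{equation}
-4\mu_\pi P^2\big[-\bar u\,r_y+\kappa\,r_1-(y-\kappa)D_s-(\bar u-\kappa)D_b\big],\qquad r_1=m^2-s .
\label{n3}
\end{equation}

\paragraph{Loop integrals.} Assign Feynman parameters $A,b,c$ to $D_X,D_b,D_s$. The shift is $\ell\to\ell+Axp+bp_b-ck_2$. Since $p^2=0$, the shifted momentum drops out of any function $f(u,\kappa)$ that is at most linear in $\kappa$. One is left with $\beta=by-c\bar y$ and $\kappa=-c\bar y$. In terms of $A$ and $u$ we have $b=\bar u-A\bar y$ and $c=u-Ay$, with unit Jacobian. Therefore
\begin{equation}
\int\frac{[d\ell]\,f(u,\kappa)}{D_XD_sD_b}=-\int\limits_0^1du\int\limits_0^{A_m}dA\,\frac{f(u,-c\bar y)}{\Delta},\qquad
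\Delta=bR+AX\beta ,
\label{master}
\end{equation}
where $A_m=\min(u/y,\bar u/\bar y)$. Likewise, up to terms independent of $X$,
\begin{equation}
\int\frac{[d\ell]\,f}{D_XD_b}=-\int\limits_0^y\frac{du}{y}f(u,0)\ln Z,\qquad
\int\frac{[d\ell]\,f}{D_XD_s}=-\int\limits_y^1\frac{du}{\bar y}f(u,\beta)\ln(-X).
\label{bub}
\end{equation}
The denominator $\Delta$ is linear in $A$, with slope $\delta=X\beta-\bar yR$. Hence
\begin{equation}
\int_0^{A_m}\frac{dA}{\Delta}=\frac L\delta,\qquad
L=\ln\frac{Z_*}{R}+L_0,\qquad
Z_*=\begin{cases}Z,&u<y,\\-X,&u>y.\end{cases}
\label{L}
\end{equation}
Here $L_0=\ln(\beta/y\bar u)$ for $u<y$ and $L_0=\ln(-\beta/\bar y)$ for $u>y$.

The twist-2 box follows at once from (\ref{n2}) and (\ref{master})--(\ref{L}). For twist 3 we insert (\ref{pf}). The square bracket in (\ref{n3}) then gives $\int du\,[g(X)-g(0)]/X\beta$, where
\[
g(X)=\int_0^{A_m}dA\,\frac{\bar ur_y+c\bar yr_1}{\Delta}+\ln Z_*
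\]
and $g(0)$ is understood as the limit $X\to0$. Three identities simplify this expression:
\[
\bar ur_y+c\bar yr_1=\bar yR+yb\,r_1,\qquad
\ln Z_*=\int_0^{A_m}dA\,\frac{\delta}{\Delta}+\ln R-L_0,\qquad
\frac b\Delta=\frac1R\Big(1-\frac{AX\beta}{\Delta}\Big).
\]
They show that, apart from terms independent of $X$, $g(X)=X\beta\int dA\,(1-Ayr_1/R)/\Delta$. This vanishes as $X\to0$. Altogether,
\begin{equation}
\frac{T_d}{P^2}=2m\varphi(y)\bigg[\frac{K}{Xy\bar y}-\int\limits_0^1du\Big(1+\frac{\bar u}{\bar y}\Big)\frac L\delta\bigg]
-4\mu_\pi\int\limits_0^1du\int\limits_0^{A_m}\frac{dA}{\Delta}\Big(1-\frac{Ay\,r_1}{R}\Big).
\label{TS}
\end{equation}
At $\bar y\to0$ the poles $1/\bar y$ cancel in the square bracket, and the twist-3 term grows only like $\ln\bar y$. There is thus no end-point divergence.

\paragraph{A check.} One can also combine all four denominators directly, with parameters $a,b,c$ for $D_X,D_b,D_s$. The double integral in (\ref{TS}) is then replaced by
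\[
\int da\,db\,dc\,\bigg\{\frac{sby\bar u+(aX+bs)[(c-b)y\bar y-\beta(by+c\bar y)]}{\Delta_4^2}+\frac{1+3(by+c\bar y)}{\Delta_4}\bigg\},
\]
with $\Delta_4=b\,r_y+(aX+bs)\beta$ and $\beta=by-c\bar y$. For $s<P^2<0$ the first numerator is $O(b+ac)$, and $\Delta_4$ is bounded below by a multiple of $b+ac$. The integral therefore converges in four dimensions, so no collinear subtraction is needed. We have verified analytically that the two representations agree at $y=0$, in the coefficient of $\ln X$ at $X\to0$, and at $m\to\infty$. In the last limit both give
\[
\frac1{m^2}\Big[\frac{1+\bar y}{2}\ln\frac{m^2}{-X\bar y}+\frac{3+\bar y}{4}\Big].
\]

\subsection{Spectral densities}

We now set $P^2=m_B^2+i0$ and write
\begin{equation}
{\cal D}\,\Pi^{(\Ot)}={\cal N}\,\frac{\alpha_sC_F}{8\pi N_c}\,\frac{\rho_V+\rho_2+\rho_3}{s}.
\end{equation}
The three terms belong to the vertex diagrams and to the twist-2 and twist-3 spectator diagrams. The natural variables are
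\begin{equation}
\eps=1-u_0,\qquad h=\frac{m_B^2}{s},\qquad \xi=xh,\qquad u_X=\frac{u_0}{1-\xi}\quad(\xi<\eps).
\end{equation}
For $\xi>\eps$ we put $u_X=1$.

There are two cuts in $s$. The first, $R<0$, corresponds to $u>u_0$. The second, $Z<0$, corresponds to $u>u_X$. It is the $b$-quark threshold in the crossed channel and exists only for $\xi<\eps$. We keep the full discontinuity below $s_0$. The zeros of $\delta$ give no poles in $s$, since $L$ vanishes with $\delta$. We have
\begin{equation}
{\cal D}L=\theta(u-u_0)-\theta(u-u_X)\theta(y-u),\qquad
{\cal D}K=\sigma(y)\equiv(y-u_0)_+-(y-u_X)_+ ,
\end{equation}
where $(a)_+=a\,\theta(a)$. On the first cut $\delta$ can vanish only for $y<u$, where $P^2+i0$ implies $\delta-i0$.

\paragraph{Vertex diagrams.} The pole at $r_y=0$ and the two logarithms in (\ref{TV}) give
\begin{align}
\rho_V=\bigg\langle& w(u_0)\Big[12\ln\frac m\mu-18+3\,\frac{1-2\xi}{1-\xi}\ln\xi-3\pi i\Big]\nonumber\\
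&+\frac1\xi\int\limits_{u_0}^1dy\,\frac{3w(y)-2m\varphi(y)}{y^2}\,\sigma(y)
+3\int\limits_{u_X}^1dy\,\frac{w(y)\,(y-u_X)}{y\,(y-u_0)}\bigg\rangle_x .
\label{rhoV}
\end{align}

\paragraph{Spectator diagrams, twist 2.} On the first cut $\delta/s=\bar y(\eps-\xi)+\bar u(\xi-\bar y)$. The dependence on the two pions separates by means of
\begin{equation}
\int\limits_0^\eps d\bar u\,\frac s\delta=-\int\limits_0^\eps\frac{dt}{(\bar y-t)(\xi-t)},\qquad
\int\limits_0^\eps d\bar u\,\frac{\bar u}{\bar y}\,\frac s\delta=-\int\limits_0^\eps\frac{dt\,(\eps-t)}{(\bar y-t)^2(\xi-t)} .
\label{trep}
\end{equation}
To prove this, take $\eps<\min(\xi,\bar y)$ and put $l=\ln[\xi(\bar y-\eps)/\bar y(\xi-\eps)]$. Both sides of the first relation equal $l/(\xi-\bar y)$. Both sides of the second equal $\eps/[\bar y(\xi-\bar y)]+(\xi-\eps)\,l/(\xi-\bar y)^2$. The prescription $\delta-i0$ is equivalent to $\eps-i0$, so the relations extend to all $\eps$ with $t\to t-i0$.

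We introduce the Cauchy transforms
\begin{equation}
\cC(t)=\int_0^1\frac{dy\,\varphi(y)}{y-t+i0},\qquad \cC_h(t)=\frac1h\,\cC\Big(\frac th\Big),\qquad
\cC_0(t)=\ln\frac{1-t}{t}-i\pi ,
\end{equation}
the last one being the transform of a constant. Then
\begin{align}
\rho_2=2m\bigg\{&\int\limits_0^\eps dt\,\big[\cC(t)+(\eps-t)\,\cC'(t)\big]\,\cC_h(t)\nonumber\\
&+\av{\frac1\xi\int\limits_{u_0}^1dy\,\frac{\varphi(y)\sigma(y)}{y\bar y}
+\int\limits_{u_X}^1dy\,\varphi(y)\int\limits_{u_X}^ydu\,\frac{1+\bar u/\bar y}{\xi(y-u)+\bar y(u-u_0)}}\bigg\}.
\label{rho2}
\end{align}
The second line is real.

\paragraph{Spectator diagrams, twist 3.} Here it is best to integrate over $y$ first. The integral multiplying $-4\mu_\pi$ in (\ref{TS}) becomes
\begin{equation}
I=\int\limits_0^1du\bigg[\int\limits_0^1dy\,\frac L\delta-\frac{r_1}{R}\,H\bigg],\qquad
H=\int\limits_0^1dy\,y\int\limits_0^{A_m}\frac{A\,dA}{\Delta}=\int\limits_0^1dy\,y\Big(\frac{A_m}{\delta}-\frac{\bar uRL}{\delta^2}\Big).
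\end{equation}
Besides the two cuts there is a pole at $R=0$. The function $H$ is continuous there, with the value
\begin{equation}
H_0=\frac1X\int_0^1\frac{dy\;yA_m}{y-u_0-i0}=\frac1X\big[-\eps\ln\eps-u_0\ln u_0+i\pi u_0\big].
\end{equation}
On the two cuts we need
\begin{equation}
j_0=\int_0^1\frac{dy}{\delta}=\frac1{X+R}\ln\frac{\bar uX}{-Z-i0},\qquad
j_1=\int_u^1\frac{dy}{\delta}=\frac1{X+R}\ln\frac{X}{-R}.
\end{equation}
Direct differentiation shows that
\begin{equation}
s\bar u\int_0^1\frac{y\,dy}{\delta^2}=\bar u\,\partial_uj_0+\frac{\partial_u\ln Z}{X},\qquad
s\bar u\int_u^1\frac{y\,dy}{\delta^2}=\bar u\,\partial_uj_1+\frac{\partial_u\ln(-R)}{X}.
\end{equation}
We insert these relations, use $r_1=-s\eps$, and integrate by parts in $u$. The boundary values are $\eps j_0(u_0)=\eps[\ln(\eps/u_0)+i\pi]/X$ and $\bar u_Xj_1(u_X)=-\ln u_X/X$. Adding the pole term $\eps H_0$, we find
\begin{equation}
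{\cal D}I=u_0\bigg[\int_{u_0}^1du\,j_0-\int_{u_X}^1du\,j_1\bigg]-\frac{\eps}{X}\,G,
\end{equation}
\begin{equation}
G=\theta(\xi-\eps)\Big[\ln\Big(1-\frac\eps\xi\Big)-i\pi\Big]+\theta(\eps-\xi)\ln\Big(1-\frac\xi\eps\Big).
\end{equation}
The integral of $j_0$ follows from the first relation in (\ref{trep}), and that of $j_1$ is a difference of dilogarithms. The result is
\begin{equation}
\rho_3=4\mu_\pi\bigg\{u_0\int\limits_0^\eps dt\,\cC_0(t)\,\cC_h(t)
+\av{\frac\eps\xi\,G+u_0\,\theta(\eps-\xi)\Big[{\rm Li}_2(\bar u_X)-{\rm Li}_2\Big(1-\frac\eps\xi\Big)\Big]}\bigg\}.
\label{rho3}
\end{equation}
The singularities $1/\xi$ of the individual contributions have cancelled in $G/\xi$. The crossed-channel cut is essential for this.

\paragraph{The sum rule.} Dividing by the factorizable amplitude, we obtain
\begin{equation}
r_E=\frac{\alpha_sC_F}{8\pi N_c}\,(V+S)+\frac{\lambda_E}{m_B},\qquad
\{V,\,S\}=\frac{\int_{m^2}^{s_0}\frac{ds}{s}\,e^{-s/M^2}\,\{\rho_V,\ \rho_2+\rho_3\}}{\int_{m^2}^{s_0}\frac{ds}{s}\,e^{-s/M^2}\,\rho_0}.
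\label{main}
\end{equation}
The term $\lambda_E$ is the three-particle contribution calculated in Ref.~\cite{K01}. It can simply be added, because our diagrams required no collinear subtraction.

\subsection{Heavy quark limit}

Put $s=m^2+2m\omega$, $s_0=m^2+2m\omega_0$, $M^2=2m\tau$ and $m_B=m+\bar\Lambda$. At $m\to\infty$ we have $\eps\simeq2\omega/m\to0$ and $h\to1$.

The second line of (\ref{rhoV}) is of order $\eps^2\rho_0$. In the first line the square bracket becomes independent of $s$. The form factor sum rule (\ref{ff}) therefore factorizes, with both its twist-2 and twist-3 parts, and
\begin{equation}
V\to12\ln\frac m\mu-18+\int_0^1dx\,\varphi(x)\Big[3\,\frac{1-2x}{1-x}\ln x-3\pi i\Big].
\label{Vlim}
\end{equation}
This is the vertex function of QCD factorization for a symmetric DA, including the scheme-dependent constant \cite{BBNS99,BBNS01}.

In the spectator densities we use $\cC(t)=\langle x^{-1}\rangle+O(t\ln t)$ and $\cC'(t)=O(\ln t)$. The region $\xi<\eps$ has weight $O(\eps^2)$, so it contributes $O(\eps^3)$ to $\rho_2/m$ and $O(\eps^2)$ to $\rho_3/\mu_\pi$. The term with $\sigma(y)$ in $\rho_2/m$ is $O(\eps^2)$. Furthermore,
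\[
\int_0^\eps dt\,\cC_0=\eps\Big(\ln\frac1\eps+1-i\pi\Big)+O(\eps^2),\qquad
\av{\frac\eps\xi\,G}=-i\pi\eps\,\langle x^{-1}\rangle+O(\eps^2\ln\eps).
\]
The leading terms are thus
\begin{equation}
\rho_2\to2m\eps\,\langle x^{-1}\rangle^2,\qquad
\rho_3\to4\mu_\pi\eps\,\langle x^{-1}\rangle\Big(\ln\frac1\eps+1-2\pi i\Big).
\label{rholim}
\end{equation}
With the help of (\ref{ff}) they can be written as
\begin{equation}
S\to\frac{4\pi^2}{N_c}\,\frac{f_Bf_\pi}{m_B\lambda_Bf^+_{B\pi}(0)}\,\langle x^{-1}\rangle\Big[\langle x^{-1}\rangle+\frac{2\mu_\pi}{m}X_H\Big],
\label{Slim}
\end{equation}
provided that
\begin{equation}
\frac{f_B^2m_B}{\lambda_B}=\frac{N_c}{\pi^2}\int_0^{\omega_0}d\omega\,\omega\,e^{(\bar\Lambda-\omega)/\tau}
\label{lamB}
\end{equation}
and
\begin{equation}
X_H=\frac{\int_0^{\omega_0}d\omega\,\omega\,e^{-\omega/\tau}\ln(m/2\omega)}{\int_0^{\omega_0}d\omega\,\omega\,e^{-\omega/\tau}}+1-2\pi i .
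\label{XH}
\end{equation}
Eq.~(\ref{Slim}) is the spectator term of QCD factorization \cite{BBNS01}. Eq.~(\ref{lamB}) is the lowest-order perturbative term of the known two-point sum rule for $\lambda_B$ \cite{lamB,BIK}. These agreements, together with (\ref{Vlim}), test the signs and normalizations of all six diagrams.

Eq.~(\ref{XH}) is new. At $\tau\to\infty$ it reduces to $X_H=\ln(m/2\omega_0)+3/2-2\pi i$. Its imaginary part does not depend on $\omega_0$, $\tau$ or the shape of $\varphi$. One half of it comes from $\cC_0$. There the quark propagator of the emitted pion goes on shell when $\bar y$ equals the momentum fraction of the spectator in the $B$ channel. The other half comes from the pole at $R=0$, which only the twist-3 projector produces.

The twist-2 term has a complex $1/m$ correction as well. For $\varphi=6x\bar x$,
\begin{equation}
\cC(t)=3-6t+6t(1-t)\,\cC_0(t),
\end{equation}
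and the expansion of (\ref{rho2}) gives
\begin{equation}
\rho_2=\frac{18m\eps}{h}\Big[1+\eps\Big(3\ln\frac1\eps-\frac12-3\pi i\Big)+O(\eps^2\ln^2\eps)\Big].
\label{rho2NLP}
\end{equation}
Since $\eps\simeq0.2$ at $s=m_B^2$, this correction is not small, and the unexpanded densities have to be used.

\subsection{Numerical estimates}

To allow a direct comparison we take the central input of Ref.~\cite{K01}: $m=4.7$ GeV, $s_0=35$ GeV$^2$, $M^2=10$ GeV$^2$, $\mu=2.4$ GeV and $\alpha_s=0.279$. In addition we use $m_B=5.28$ GeV, $\mu_\pi=2.0$ GeV and the asymptotic DA.

The estimates were obtained by hand. Table~1 lists the densities at the nodes of a three-point Gauss rule in $s$. The $t$ integrals were done with four Gauss points in $\sqrt{t/\eps}$. The small real terms from $\xi<\eps$ were approximated by their leading power of $\eps$ with a mean-value correction.

\begin{table}[h]
\centering
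\begin{tabular}{cccccc}
\hline
$s$ [GeV$^2$]& weight & $\rho_0$ & $\rho_V$ & $\rho_2$ & $\rho_3$\\
\hline
23.55 & 0.486 & 5.39 & $-52-51i$ & $\phantom{-}6.2-2.7i$ & $\phantom{-}3.8-8.3i$\\
28.55 & 0.389 & 8.03 & $-83-76i$ & $\phantom{-}18-40i$ & $-1.5-30i$\\
33.55 & 0.125 & 8.98 & $-97-85i$ & $-2.6-81i$ & $-16-38i$\\
\hline
\end{tabular}
\caption{\it Spectral densities in GeV. The weights include the factor $e^{-s/M^2}/s$.}
\end{table}

From the table,
\begin{equation}
V\simeq-10.2-9.4i,\qquad S\simeq(1.4-3.9i)_{\rm tw2}+(-0.1-3.0i)_{\rm tw3}=1.3-6.9i .
\label{num}
\end{equation}
A two-point rule adapted to the Borel weight gives $S\simeq1.3-6.8i$. Varying $M^2$ from 8 to 12 GeV$^2$ moves ${\rm Im}\,S$ from $-6.6$ to $-7.2$. The hard-gluon part of the ratio (\ref{rE}) is
\begin{equation}
r_E^{\rm hard}\simeq-0.04-0.08\,i .
\end{equation}
For comparison, $\lambda_E/m_B=0.01$--$0.03$ \cite{K01}.

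The vertex term is close to its limit (\ref{Vlim}), which equals $-10.4-9.4i$. The spectator term is far from its limit. The leading-power density $18m\eps/h$ alone would give the real value $S\simeq2.1$. The power corrections exceed it and rotate the phase to about $-80^\circ$.

\section{Correction to the QCD factorization formula}

The Wilson coefficients used in Ref.~\cite{K01} correspond to $c_1\simeq1.12$ and $c_2\simeq-0.27$. Inserting (\ref{num}) into (\ref{rE}) and taking the soft term from that paper, we find
\begin{align}
a_1&\simeq1.03+[0.027+0.025i]_V+[-0.004+0.018i]_S-[0.005\ \mbox{to}\ 0.015]_{\rm soft},\\
a_2&\simeq0.103+[-0.113-0.104i]_V+[0.015-0.076i]_S+[0.021\ \mbox{to}\ 0.064]_{\rm soft}.
\end{align}
The colour-allowed coefficient is hardly affected. In $a_2$, spectator scattering increases the imaginary part from $-0.10$ to $-0.18$.

The added term is a power correction, so it is absent from the leading-power kernels at any order in $\alpha_s$. It is as large as the whole imaginary part of the NNLO prediction, $a_2=0.240^{+0.217}_{-0.125}+(-0.077^{+0.115}_{-0.078})\,i$ \cite{BHL}.

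The usual model for the end-point integral is
\begin{equation}
X_H=(1+\rho_He^{i\phi_H})\ln(m_B/\Lambda_h),\qquad\Lambda_h=0.5\ {\rm GeV},\qquad\rho_H\le1
\end{equation}
\cite{BBNS01,BN}. It allows only $|{\rm Im}\,X_H|\le2.4$, whereas Eq.~(\ref{XH}) requires $\rho_H\sin\phi_H\simeq-2.7$. A fit to $B\to\pi\pi$, $K\pi$ and $K\bar K$ data with unrestricted $\rho_H$ gave $\rho_H=2.88^{+1.52}_{-1.30}$ and $\phi_H=(-103^{+33}_{-40})^\circ$ \cite{fit}. The central values correspond to ${\rm Im}\,X_H\simeq-6.6$. This agreement should not be overrated: the fit ties $X_H$ to an annihilation parameter and prefers a much smaller $\lambda_B$ than (\ref{lamB}).

The numbers above are lowest-order estimates for one shape of the DA, without a full error analysis. The main limitation is visible in (\ref{lamB}). Combined with the lowest-order sum rule for $f_B$, it gives $\lambda_B\simeq0.8$ GeV for our input, while radiative and condensate corrections lead to about $0.46$ GeV \cite{BIK}. Their counterparts in $S$ are not included here and may be sizeable, in particular for the real part. Moreover, the gluon virtuality in the end-point region is set by $\tau$ and $\omega_0$ rather than by $m_b$. Eq.~(\ref{XH}) is therefore a prediction of the sum rule at $O(\alpha_s)$, not a factorization theorem. We do not claim that the present result explains the measured $B\to\pi^0\pi^0$ rate.

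\section{Earlier treatments of the end-point region}

The closest work is Ref.~\cite{KMMM}. It showed that interpolating the $B$ meson by a current removes the end-point divergence of weak annihilation and produces a strong phase. The reason given there is that the momentum of the light quark in the $B$ meson is no longer neglected. The same mechanism operates here. That paper did not treat the emission diagrams with a hard gluon, and took them from QCD factorization. The absence of end-point divergences at twist 3 is also familiar from the radiative corrections to the form factor sum rule \cite{BZ}.

Complex spectator amplitudes have been found in other frameworks. They arise in the perturbative QCD approach \cite{pQCD}, where transverse momenta are kept in the propagators and the $B$ meson is described by a model wave function. For $B\to\chi_{cJ}K$, the end-point contribution was shown to carry a large rescattering phase \cite{BV}. In the sum rule (\ref{main}) the phase is obtained without a $B$-meson wave function or a cutoff, from the same correlation function that gives the form factor.

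The calculation also bears on the soft term of Ref.~\cite{K01}, which has no phase. Eqs.~(\ref{XH}) and (\ref{rho2NLP}) show that this property does not extend to the full $1/m_b$ correction. The $O(\alpha_s)$ terms of the same power are complex, and in our estimate they are at least as large as the soft term.

\section{Conclusions}

We have calculated the hard-gluon part of the light-cone sum rule for the nonfactorizable $B\to\pi\pi$ emission amplitude. The result holds at finite $m_b$ and for an arbitrary twist-2 DA, and it includes the chirally enhanced twist-3 term. It is finite and compensates the scale dependence of the Wilson coefficients. With the soft term known from Ref.~\cite{K01}, the one-gluon emission amplitude no longer needs input from QCD factorization.

In the heavy-quark limit the sum rule reproduces the $O(\alpha_s)$ factorization formula and assigns to $X_H$ the finite value (\ref{XH}), with ${\rm Im}\,X_H=-2\pi$. At the physical $b$-quark mass, the $1/m_b$ expansion works well for the vertex diagrams. It fails for the spectator diagrams, whose contribution is mainly imaginary and has the same sign as the imaginary part of the vertex term.

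The next step is to include the higher-twist and condensate corrections to the spectator term. Since no expansion in the heavy-quark mass was made, the spectral densities can also be tried for $D\to\pi\pi$. There, however, the continuation to timelike $P^2$ and the neglect of higher twists of the emitted pion are less safe.

\end{document}
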